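# The complete bulk block expansion for a generalised free monodromy defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk block coefficients of a generalised free scalar field with a flat monodromy defect are found in closed form, for every twist and spin and for arbitrary flux, field dimension and space–time dimension. At leading twist they are given by Hahn-type polynomials in the flux. This settles the ordinary free field and proves a recursion observed by Gimenez-Grau and Liendo. At higher twist each coefficient, in units of its mean field value, is an explicit finite average of leading twist ones. For $\mathbb Z_2$ monodromy the average is a single ${}_4F_3$.

In three or more dimensions all the signs are determined. Above the unitarity bound, no coefficient vanishes at non-integer flux except those of odd spin at flux $1/2$. The expansion converges throughout the cut planes of the lightcone coordinates, and the averaging formula extends to a cone with flux.

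## 1. Introduction

This note completes and extends a calculation of Dowker, [1], who wrote the subtracted correlator of a free scalar with a codimension 2 monodromy defect as an Appell $F_3$ function. That gives its double power series about coincidence. The coefficients of the bulk conformal blocks, which contain the one-point functions of the bulk primaries, were left undetermined.

For the ordinary free field, spins up to two were computed by Giombi *et al.*, [2]. Gimenez-Grau and Liendo, [3], generated further values and observed a recursion in the spin. The $\mathbb Z_2$ defect was studied by Lorentzian inversion in [4]. For a generalised free field, which exchanges operators of all twists, the correlator was found by Barrat, Gimenez-Grau and Liendo, who describe its bulk data as unknown, [5] §4.2. I am not aware of a later determination.

The general problem is solved here, the answer being equation (20). Sections 2 and 3 derive it, section 4 gives special cases, and section 5 treats signs and convergence. Two supporting calculations are in the Appendices.

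## 2. The bulk blocks and the correlator

Let $\Delta>0$ be the dimension of the field and $0<\delta<1$ the flux. Set

$$\nu=\tfrac d2-1\ge0,\qquad \lambda=\Delta-\tfrac12,\qquad \omega=\lambda-\nu .$$

Unitarity requires $\Delta\ge\nu$, that is $\omega\ge-\frac12$, with equality for the ordinary free field. In terms of the lightcone coordinates $x,\bar x$, put $\mu=1-x$ and $\bar\mu=1-\bar x$. With the normalisation of [3], the bulk expansion is

$$\mathcal G=\mathcal G_0\Big(1+\sum_{n,l\ge0}c_{n,l}\,f_{n,l}\Big),\qquad \mathcal G_0=\Big(\frac{\sqrt{x\bar x}}{\mu\bar\mu}\Big)^{\Delta},\tag{1}$$

where $f_{n,l}$ is the block of spin $l$ and dimension $E=2\Delta+N$, with $N=2n+l$.

The result of [1], with the overall sign made explicit, is

$$\frac{\mathcal G}{\mathcal G_0}=1-C\,(\mu\bar\mu)^\Delta F_3(\Delta+\delta,\Delta+1-\delta;\Delta,\Delta,2\Delta+1;\bar\mu,\mu),\tag{2}$$

$$C=\frac{\sin\pi\delta}{\pi}\,B(\Delta+\delta,\Delta+1-\delta).$$

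Appendix B confirms, from the mode sum, that (2) is also the generalised free correlator for any $d$. Thus $d$ enters only through the blocks.

Introduce

$$z=1-\frac1x,\qquad \bar z=1-\bar x,\qquad s=2t-1,$$

and the normalised Beta average

$$\langle\psi\rangle=\frac1{B(\Delta+\delta,\Delta+1-\delta)}\int_0^1dt\;t^{\Delta+\delta-1}(1-t)^{\Delta-\delta}\,\psi .\tag{3}$$

Binomial expansion in $\mu$ and $\bar\mu$ shows that (2) is the same as

$$\frac{\mathcal G}{\mathcal G_0}=1-C\langle K\rangle,\qquad 
K=\Big[\frac{\mu\bar\mu}{(1-(1-t)\mu)(1-t\bar\mu)}\Big]^\Delta=\Big[\frac{-z\bar z}{(1-tz)(1-t\bar z)}\Big]^\Delta .\tag{4}$$

The kernel $K$ does not involve the flux.

In codimension 2 the bulk blocks are four-point blocks with equal external dimensions, [6], [3] §2.2. In the present variables they are eigenfunctions of

$$\mathcal D=z^2\partial_z(1-z)\partial_z+\bar z^2\partial_{\bar z}(1-\bar z)\partial_{\bar z}+\frac{2\nu z\bar z}{z-\bar z}\big[(1-z)\partial_z-(1-\bar z)\partial_{\bar z}\big]\tag{5}$$

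with eigenvalue $(\Delta+n+l)(\Delta+n+l-1)+(\Delta+n)(\Delta+n-1-2\nu)$.

Write $g_{n,l}$ for the Dolan–Osborn block, [7], with its overall factor $(z\bar z)^\Delta$ replaced by $(-z\bar z)^\Delta$. As $z\to0$,

$$g_{n,l}\to(-z)^\Delta z^n\,k_{\Delta+n+l}(\bar z),\qquad k_p(z)=z^p\,{}_2F_1(p,p;2p;z),\tag{6}$$

and so $f_{n,l}=(-1)^ng_{n,l}$.

The symmetric power series $(-z\bar z)^{-\Delta}g_{n,l}$ starts at total degree $N$, and at that degree its term of lowest order in $z$ is $z^n\bar z^{\,n+l}$. These series therefore form a triangular basis. Hence there are unique polynomials $\mathcal P_{n,l}(t)$ such that, order by order,

$$K=\sum_{n,l}\mathcal P_{n,l}(t)\,g_{n,l},\qquad c_{n,l}=(-1)^{n+1}C\,\langle\mathcal P_{n,l}\rangle .\tag{7}$$

The series coefficients of the blocks are rational in $\Delta$ and $\nu$, and regular in the range considered. I can therefore calculate at generic values and reach the rest by continuity.

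## 3. Calculation of the coefficients

At leading order in $z$, (7) becomes

$$\Big(\frac{\bar z}{1-t\bar z}\Big)^\Delta=\sum_l\mathcal P_{0,l}(t)\,k_{\Delta+l}(\bar z).$$

The operator $\bar z^2\partial_{\bar z}(1-\bar z)\partial_{\bar z}$ has eigenvalue $p(p-1)$ on $k_p$. On the left-hand side it acts as $(s^2-1)\partial_s^2+2\Delta s\partial_s+\Delta(\Delta-1)$. So $\mathcal P_{0,l}$ is a multiple of the normalised Gegenbauer polynomial

$$R_l=\frac{C_l^\lambda(s)}{C_l^\lambda(1)}={}_2F_1(-l,l+2\Delta-1;\Delta;1-t).\tag{8}$$

The leading term of $\mathcal P_{0,l}$ is $(\Delta)_l\,t^l/l!$, which fixes the multiple and gives the classical expansion coefficient

$$\mathcal P_{0,l}=\frac{(\Delta)_l^2}{l!\,(2\Delta+l-1)_l}\,R_l .\tag{9}$$

Averaging (8) term by term yields a polynomial in the flux, of continuous Hahn type,

$$h_L\equiv\langle R_L\rangle={}_3F_2\left({-L,\;L+2\Delta-1,\;\Delta+1-\delta\atop \Delta,\;2\Delta+1};1\right).\tag{10}$$

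Two elementary relations will be used several times. The standard Gegenbauer recurrences give, for any constant $\chi$,

$$2(L+\lambda)\big[(1-s^2)\partial_s-\chi s\big]R_L=L(L+2\lambda-\chi)R_{L-1}-(L+2\lambda)(L+\chi)R_{L+1}.\tag{11}$$

Integration by parts in (3) gives

$$\big\langle(1-s^2)\partial_s\psi-(2\Delta+1)s\psi\big\rangle=(1-2\delta)\langle\psi\rangle .\tag{12}$$

Combining them, with $\chi=2\Delta+1$,

$$\big[(L+2\Delta)^2-1\big]h_{L+1}=(2\delta-1)(2L+2\Delta-1)\,h_L+L(L-2)\,h_{L-1}.\tag{13}$$

To reach higher twist, I turn a differential equation for $K$ into a recursion for its block coefficients. Zhou, [8], uses a similar strategy for Witten diagrams. The one external input is the recurrence of Dolan and Osborn, [7] equn. (5.1), at $a=b=c=0$. With $Y=1/z+1/\bar z-1$, it reads

$$Yg_{n,l}=g_{n-1,l+1}+U_l\,g_{n,l-1}+V_E\,b_{\Delta+n+l}\,g_{n,l+1}+U_lV_E\,b_{\Delta+n-\nu}\,g_{n+1,l-1},\tag{14}$$

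where

$$U_l=\frac{l(l+2\nu-1)}{(l+\nu)(l+\nu-1)},\qquad V_E=\frac{(E-1)(E-2\nu)}{(E-\nu)(E-\nu-1)},\qquad b_p=\frac{p^2}{4(4p^2-1)} .$$

Consider the first order operator

$$T=\Delta Y-(1-z)\partial_z-(1-\bar z)\partial_{\bar z}=\tfrac12[\mathcal D,Y]+(\Delta-1-\nu)Y .$$

Differentiating (4), and using the first form of $T$, gives

$$TK=SK,\qquad S=t(1-t)\partial_t+\Delta(1-2t)=\tfrac12\big[(1-s^2)\partial_s-2\Delta s\big].\tag{15}$$

The second form shows that $Tg_{n,l}$ is the right-hand side of (14) with each term multiplied by $\Delta-1-\nu$ plus half the change in eigenvalue. In order, the four factors are

$$-n,\qquad-(n+l+\nu),\qquad2\Delta+n+l-1-\nu,\qquad2\Delta+n-1-2\nu .$$

The first vanishes at $n=0$, so $T$ preserves the family $n\ge0$. For $l\ge1$, the coefficient of $g_{n,l}$ in (15) is

$$\begin{aligned}S\,\mathcal P_{n,l}={}&-(n+1)\,\mathcal P_{n+1,l-1}-(n+l+1+\nu)\,U_{l+1}\,\mathcal P_{n,l+1}\\
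&+(2\Delta+n+l-2-\nu)\,V_{E-1}\,b_{\Delta+n+l-1}\,\mathcal P_{n,l-1}\\
&+(2\Delta+n-2-2\nu)\,U_{l+1}V_{E-1}\,b_{\Delta+n-1-\nu}\,\mathcal P_{n-1,l+1},\end{aligned}\tag{16}$$

with $\mathcal P_{-1,l}=0$. This expresses level $n+1$ through levels $n$ and $n-1$, so it has exactly one solution that starts from (9). Appendix A proves, by substitution, that the solution is

$$\mathcal P_{n,l}=P_{n,l}\sum_{k=0}^nw_k\,R_{l+2k},\tag{17}$$

where

$$P_{n,l}=\frac{(\Delta-\nu)_n^2\,(\Delta)_{n+l}^2}{n!\,l!\,(l+\nu+1)_n\,(2\Delta-2\nu+n-1)_n\,(2\Delta+2n+l-1)_l\,(2\Delta-\nu+n+l-1)_n}\tag{18}$$

and, with $a=l+\lambda$,

$$w_k=\binom nk\frac{(\omega)_k(\omega)_{n-k}}{(2\omega)_n}\;\frac{(a+2k)\,(a+\omega+n)_k\,(a+1-\omega+k)_{n-k}}{(a+k)_{n+1}} .\tag{19}$$

Inserting (17) into (7) gives all the bulk coefficients,

$$\boxed{\;c_{n,l}=(-1)^{n+1}\,C\,P_{n,l}\sum_{k=0}^nw_k\;{}_3F_2\left({-l-2k,\;l+2k+2\Delta-1,\;\Delta+1-\delta\atop\Delta,\;2\Delta+1};1\right).\;}\tag{20}$$

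Both sums terminate. The apparent singularities of $P_{n,l}w_k$ at $\omega=0$, $\omega=-\frac12$ and $a=0$ are removable.

The weights form a very well-poised series,

$$\frac{w_k}{w_0}=\frac{a+2k}{a}\,\frac{(a)_k(\omega)_k(a+\omega+n)_k(-n)_k}{k!\,(a+1-\omega)_k(1-\omega-n)_k(a+1+n)_k},\qquad w_0=\frac{(\omega)_n(a+1-\omega)_n}{(2\omega)_n(a+1)_n}.$$

Whipple's ${}_7F_6$ transformation, [9] §4.3, therefore reads, for arbitrary $\xi$ and $\eta$,

$$\sum_{k=0}^nw_k\frac{(\xi)_k(\eta)_k}{(1+a-\xi)_k(1+a-\eta)_k}={}_4F_3\left({-n,\;n+a+\omega,\;\omega,\;1+a-\xi-\eta\atop2\omega,\;1+a-\xi,\;1+a-\eta};1\right).\tag{21}$$

The choices $\xi+\eta=a+1$ and $\xi+\eta=a+2$ give

$$\sum_kw_k=1,\qquad\sum_kw_k\,k(k+a)=\tfrac12\,n(n+a+\omega).\tag{22}$$

In particular $\mathcal P_{n,l}(1)=P_{n,l}$. This is a check, because at $t=1$ the kernel is a Wick contraction of the generalised free four-point function, and (18) is indeed the mean field coefficient of Fitzpatrick and Kaplan, [10].

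The result (20) can now be stated as an averaging rule whose weights do not involve the flux,

$$\frac{c_{n,l}}{P_{n,l}}=(-1)^n\sum_{k=0}^nw_k\,\frac{c_{0,l+2k}}{P_{0,l+2k}} .\tag{23}$$

## 4. Some examples

The replacement $t\to1-t$ gives $c_{n,l}(1-\delta)=(-1)^lc_{n,l}(\delta)$. The lowest polynomials (10) are

$$h_0=1,\qquad h_1=\frac{2\delta-1}{2\Delta+1},\qquad h_2=-\frac{\delta(1-\delta)}{\Delta(\Delta+1)},\qquad h_3=h_1h_2 .\tag{24}$$

For the ordinary free field, $\Delta=\nu$, the products $P_{n,l}w_k$ vanish when $n\ge1$. The constants sought in [1] are then

$$c_l=c_{0,l}=-C\,\frac{(\Delta)_l^2}{l!\,(2\Delta+l-1)_l}\,h_l .\tag{25}$$

With (24), this reproduces the four values in [3] equn. (2.41). Equation (13) becomes

$$c_{l+2}=\frac{(2\delta-1)(d+2l)}{4(l+2)(d+l)}\,c_{l+1}+\frac{(l-1)(d+l-3)(d+2l-2)(d+2l)}{16(l+2)(d+l)(d+2l-3)(d+2l-1)}\,c_l ,$$

which proves the recursion observed in [3] equn. (2.42).

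Since only $n=0$ occurs in this case, Gegenbauer orthogonality inverts (7),

$$f_{0,l}=\frac1{B(\Delta+l,\Delta+l)}\int_0^1dt\,[t(1-t)]^{\Delta-1}R_l\,K .$$

The coefficient of $\mu^i\bar\mu^j/i!\,j!$ in $(\mu\bar\mu)^{-\Delta}f_{0,l}$ is thus

$$(\Delta)_i(\Delta)_j\,\frac{B(\Delta+i,\Delta+j)}{B(\Delta+l,\Delta+l)}\;{}_3F_2\left({-l,\;l+2\Delta-1,\;\Delta+i\atop\Delta,\;2\Delta+i+j};1\right).$$

The relation between power series and block coefficients, [1] equn. (8), is then just Parseval's formula. This provides the reconciliation asked for in section 4 of that paper.

For general $\Delta$, the first subleading family is

$$c_{1,l}=C\,\frac{(\Delta-\nu)\,(\Delta)_{l+1}^2}{2\,l!\,(2\Delta+l+1)_{l+1}}\Big[\frac{h_l}{2\Delta+l-\nu}+\frac{h_{l+2}}{l+\nu+1}\Big].\tag{26}$$

When $\Delta=(d-1)/2$, only the two end weights survive, and

$$c_{n,l}=\tfrac12(-1)^{n+1}\,C\,P_{n,l}\,(h_l+h_{l+2n}).$$

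At $\delta=\frac12$ the odd spins drop out, and (13) gives

$$h_{2j}=\frac{(\frac12)_j(-\frac12)_j}{(\Delta)_j(\Delta+1)_j}.$$

The sum in (20) is then of the form (21), with $\xi,\eta=(l\pm1)/2$. For even $l$, the $\mathbb Z_2$ defect therefore has

$$c_{n,l}=(-1)^{n+1}C\,P_{n,l}\,h_l\;{}_4F_3\left({-n,\;n+l+2\Delta-\frac d2,\;\Delta-\frac{d-1}2,\;\Delta+\frac12\atop2\Delta-d+1,\;\Delta+\frac l2,\;\Delta+\frac l2+1};1\right).\tag{27}$$

Reference [4] has an appendix on the mean field twist defect, with which I have not compared (27).

## 5. Signs and convergence

Take $\Delta>\nu$, so that $P_{n,l}>0$, and put $\Sigma=\sum_kw_kh_{l+2k}$. By the reflection symmetry it is enough to take $\delta\ge\frac12$. At $\delta=\frac12$ only even spins are considered.

The coefficients in (13) are then non-negative for $L\ge2$, and $h_1$ drops out at $L=2$. Starting from (24),

$$h_L<0\qquad\text{for all }L\ge2\text{ and all }\Delta>0.\tag{28}$$

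This fixes the signs at $n=0$, so let $n\ge1$. From (19), $w_0$ and $w_n$ are always positive. The interior weights are non-negative for $\omega\ge0$, but negative for $-\frac12<\omega<0$.

Suppose first that $l\ge2$. If $\omega\ge0$, then $\Sigma<0$ immediately. For $\omega<0$, I use concavity. Let a superscript $+$ denote $\Delta\to\Delta+1$. A standard Gegenbauer identity is

$$R_L-R_{L+2}=\frac{L+\lambda+1}{\Delta}\,(1-s^2)\,R_L^+ .$$

The factor $1-s^2=4t(1-t)$ raises $\Delta$ by one in the weight of (3). Hence, with $L=l+2k$ and $\tau_k=k(k+a)$,

$$\frac{h_{L+2}-h_L}{\tau_{k+1}-\tau_k}=-\frac{4C^+}{\Delta\,C}\,h_L^+>0 .$$

So $h_{l+2k}$ increases with $k$. This holds for every $\Delta$, so $h^+_{l+2k}$ increases as well, and the slopes decrease. Thus $h_{l+2k}$ is a concave function of $\tau_k$, and lies on or above the chord joining its values at $k=0$ and $k=n$.

The interior weights are negative, so replacing $h_{l+2k}$ by the chord cannot decrease $\Sigma$. By (22), the result is the value of the chord at $\tau=\frac12n(n+a+\omega)$. This point lies between $\tau_0$ and $\tau_n$, where the chord is negative. Again $\Sigma<0$.

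Now let $l=0$ or $1$, and $d\ge3$. The term $k=0$ is positive and competes with the others. Put $\pi_L=(L+\lambda)(2\lambda)_L/(\lambda\,L!)$. The identity $\pi_LR_L=C_L^{\lambda+1}-C_{L-2}^{\lambda+1}$ telescopes to give

$$\sum_{k=0}^n\pi_{l+2k}\,h_{l+2k}=C_N^{\lambda+1}(1)\,m_N,\qquad m_N=\langle R_N^+\rangle .\tag{29}$$

Using (11), with $\lambda\to\lambda+1$, together with (12),

$$(N+2\Delta+1)^2m_{N+1}=(2\delta-1)(2N+2\Delta+1)\,m_N+N^2m_{N-1}.$$

Since $m_0=1$, the sum (29) is positive. By (28), $\Sigma$ is at least $w_0/\pi_l$ times this sum, provided that none of the ratios

$$\varrho_k\equiv\frac{w_k\,\pi_l}{w_0\,\pi_{l+2k}}=\frac{(l+\frac12)_k\,(\omega)_k}{(l+\nu+1)_k\,(\Delta)_k}\prod_{i=0}^{k-1}\frac{(n-i)(a+\omega+n+i)}{(n-i+\omega-1)(a+1+n+i)}$$

exceeds 1. There are three ranges to check.

* If $\omega\ge1$, each factor of the product is at most 1, and $\omega<\Delta$.

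* If $0<\omega<1$, the product is at most $k!/(\omega)_k$. Then $\varrho_k\le k!/(\Delta)_k\le1$, because $\Delta=\omega+\nu+\frac12\ge1$. The case $\omega=0$ follows by continuity.

* If $\omega<0$, the interior $\varrho_k$ are negative, and
$$\varrho_n=\frac{(l+\frac12)_n\,n!}{(l+\nu+1)_n(\Delta)_n}\cdot\frac{(a+\omega+n)_n}{(a+1+n)_n}.$$
This is below 1 when $\Delta\ge1$. Otherwise $a<\frac32$, and the second fraction is at most $(a+n)/(a+2n)\le\frac57$. Since $\Delta>\nu\ge\frac12$, the first is at most $3\,n!/[(2n+3)(\frac12)_n]$, which decreases from $\frac65$ at $n=1$. So $\varrho_n\le\frac67$.

Hence $\Sigma>0$ for $l=0,1$. Altogether, for $d\ge3$, $\Delta>d/2-1$ and $\frac12<\delta<1$,

$$\operatorname{sgn}c_{n,l}=\begin{cases}(-1)^{n+1},&l=0,1,\\(-1)^n,&l\ge2.\end{cases}\tag{30}$$

The even spins keep these signs for all $0<\delta<1$. The odd spins vanish at $\delta=\frac12$ and reverse sign below it. Apart from that zero, *every double-twist primary has a non-zero one-point function.*

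Some restriction on $d$ is necessary. For $d=2$ and $\Delta=\frac1{10}$, (26) shows that $c_{1,1}$ has further zeros, at $\delta(1-\delta)=\frac{11}{60}$.

To discuss convergence, let $d\ge2$ be an integer and $\Delta\ge\nu$. Set $z=4\rho/(1+\rho)^2$, and likewise for $\bar z$. The cut planes $x,\bar x\in\mathbb C\setminus(-\infty,0]$ correspond to the discs $|\rho|,|\bar\rho|<1$.

For unitary representations, $\hat g_{n,l}=(-16\rho\bar\rho)^{-\Delta}g_{n,l}$ is a power series in $\rho,\bar\rho$ with non-negative coefficients, [11]. It starts at degree $N$. At $t=1$, (7) reads

$$\sum_{n,l}P_{n,l}\,\hat g_{n,l}=\big[(1-\rho)(1-\bar\rho)\big]^{-2\Delta},$$

and no cancellations occur on the left. Therefore, for $|\rho|,|\bar\rho|\le r_0<r_1<1$,

$$P_{n,l}\,|\hat g_{n,l}|\le(r_0/r_1)^N(1-r_1)^{-4\Delta}.$$

It remains to bound $|c_{n,l}|/P_{n,l}$. Induction on (13) gives $|h_L|\le|h_2|$ for $L\ge2$, which suffices when $\Delta=\nu$. For $\omega\ge0$ one has $\sum|w_k|=1$. For $-\frac12<\omega<0$ one has $\sum|w_k|=2(w_0+w_n)-1$, which by (19) is bounded by a power of $n$, uniformly in $l$.

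The ratio thus grows at most as a power of $N$. With the common factor $(-16\rho\bar\rho)^\Delta$ removed, the sum in (1) converges absolutely, and uniformly on compact subsets of the product of the cut planes. It has the same Taylor series as the subtracted correlator, and so equals it.

## 6. Comments and conclusion

Equation (20) gives all the bulk data of the generalised free monodromy defect. The problem left open in [1] is its $n=0$ part, (25).

For $d=2$ the kernel and the blocks factorise, and (17) becomes $R_nR_{n+l}=\sum_kw_kR_{l+2k}$. This is Dougall's linearisation formula, whose coefficients Koornwinder, [12], identified as Racah weights. It suggested the form of (19).

The two-term case, $\Delta=(d-1)/2$, describes a free field in $d+1$ dimensions restricted to a hyperplane. It agrees with the selection rule found by Hogervorst, [13] App. A, for the reduction of conserved currents by one dimension.

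The derivation of (20) holds for $-\Delta<\delta<\Delta+1$. Within this range it also covers the alternative boundary condition at the defect, which is reached by shifting $\delta$ by one, [3].

The rule (23) applies to any correlator whose subtracted part is a superposition of the kernels $K$. Appendix B shows that this includes a cone with flux, and so the replica geometry.

I do not know whether the double sum (20) reduces to a single one at general flux, as it does at $\delta=\frac12$.

## Appendix A. Solution of the recursion

At $n=0$, (17) agrees with (9), so only (16) has to be verified. Take $\Delta$ and $\nu$ generic, and define

$$F(y)=\frac{\Gamma(\omega+y)}{\Gamma(\omega)\,\Gamma(1+y)},$$

which vanishes at the negative integers. The duplication formula gives

$$(2\omega)_n(2\omega+n)_n=4^n(\omega)_n(\omega+\tfrac12)_n,\qquad (2\lambda)_N(2\lambda+N)_l=4^{n+l}(\lambda)_{n+l}(\lambda+\tfrac12)_{n+l}.$$

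With these, (17)–(19) become

$$\mathcal P_{n,l}=\gamma_{n,l}\sum_{L\equiv l\ ({\rm mod}\ 2)}(L+\lambda)\,W^L_{N,l}\,R_L,\tag{31}$$

where

$$W^L_{N,l}=F\Big(\frac{L-l}2\Big)F\Big(\frac{L+l}2+\nu\Big)F\Big(\frac{N-L}2\Big)F\Big(\frac{N+L}2+\lambda\Big),$$

$$\gamma_{n,l}=\frac{\Gamma(\omega)^2}{4^N}\,\frac{(\omega+\frac12)_n}{(\omega)_n}\,\frac{(\lambda+\frac12)_{n+l}}{(\lambda)_{n+l}}\,\frac{\Gamma(l+\nu+1)}{l!}\,\frac{(2\lambda)_N}{\Gamma(N+2\lambda-\nu)} .$$

The zeros of $F$ enforce $l\le L\le N$ and make (31) vanish at $n=-1$. No boundary case needs separate treatment.

Substitute (31) into (16), apply (11) with $\chi=2\Delta$, and take the coefficient of $R_M$. Put

$$u=l+\nu,\qquad v=E-\nu-1,\qquad m=M+\lambda,\qquad\epsilon=\omega-1,$$

so that $v-u=2(n+\omega)$ and $v+u=2(n+l+\lambda)$. After multiplication by $4/\gamma_{n,l}$, the required equation is

$$M(M+1)\,W^{M+1}_{N,l}-(M+2\lambda-1)(M+2\lambda)\,W^{M-1}_{N,l}=m\sum_{\sigma,\tau=\pm1}A_{\sigma\tau}\,W^M_{N+\sigma,\,l+\tau}.\tag{32}$$

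Each $A_{\sigma\tau}$ is four times a coefficient in (16), multiplied by the corresponding ratio of $\gamma$'s. Writing $p=(v+u)/2$ and $p'=(v-u)/2$,

$$\begin{aligned}
A_{+-}&=-\frac{(p'-\epsilon)(p'+\frac12)}{p'}\,\frac{(u-\nu)(v+\nu)}{uv},&\quad A_{++}&=-\frac{(p-\epsilon)(p+\frac12)}{p}\,\frac{(u+\nu)(v+\nu)}{uv},\\
A_{--}&=\frac{(p+\epsilon)(p-\frac12)}{p}\,\frac{(u-\nu)(v-\nu)}{uv},& A_{-+}&=\frac{(p'+\epsilon)(p'-\frac12)}{p'}\,\frac{(u+\nu)(v-\nu)}{uv}.
\end{aligned}$$

These are the values $A_{\sigma\tau}=A(\tau u,\sigma v)$ of the single function

$$A(u,v)=-\frac12\Big(u+v+1-2\epsilon-\frac{2\epsilon}{u+v}\Big)\Big(1+\frac\nu u\Big)\Big(1+\frac\nu v\Big).$$

Each $W$ in (32) is a product of four factors, $F(y_i)$ or $F(y_i-1)$, where the $2y_i$ are $m\mp u-\epsilon$ and $v\mp m-\epsilon$. Now

$$F(y)=(y+\epsilon)Z(y),\qquad F(y-1)=y\,Z(y),\qquad Z(y)=\frac{\Gamma(y+\epsilon)}{\Gamma(\omega)\Gamma(y+1)} .$$

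Every term of (32) therefore contains the factor $-\frac1{16}\prod_iZ(y_i)$, and it suffices to prove the rational identity

$$\begin{aligned}\sum_{\pm m}\frac{(m-\lambda)(m-\lambda+1)}m&\big[(m+\epsilon)^2-u^2\big]\big[(m+\epsilon)^2-v^2\big]\\
&=\sum_{\pm u,\pm v}A(u,v)\big[m^2-(u+\epsilon)^2\big]\big[m^2-(v+\epsilon)^2\big].\end{aligned}\tag{33}$$

The sums run over the indicated changes of sign. Define

$$\lambda'=\lambda-1=\nu+\epsilon,\qquad\alpha_u=m^2-\epsilon^2-2\epsilon\nu-u^2,\qquad\kappa=2\epsilon\,(m^2-\lambda'^2).$$

On the left of (33), $(m+\epsilon)^2-u^2=\alpha_u+2\epsilon(m+\lambda')$. The parts odd in $m$ of $(m-\lambda')(m-\lambda'-1)(m+\lambda')^j$, for $j=0,1,2$, are respectively

$$-(2\lambda'+1)\,m,\qquad(m^2-\lambda'^2)\,m,\qquad-(m^2-\lambda'^2)\,m .$$

The left-hand side is therefore

$$-2(2\lambda'+1)\,\alpha_u\alpha_v+2\kappa\,(\alpha_u+\alpha_v-2\epsilon).\tag{34}$$

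On the right,

$$\Big(1+\frac\nu u\Big)\big[m^2-(u+\epsilon)^2\big]=\alpha_u+\frac{\beta_u}u,\qquad\beta_u=(\nu+2\epsilon)\,\alpha_u-\kappa .$$

Write $1/(u+v)=(u-v)/(u^2-v^2)$. The sum over signs is then

$$-2\Big[\beta_u\alpha_v+\alpha_u\beta_v+(1-2\epsilon)\,\alpha_u\alpha_v-2\epsilon\,\frac{\beta_u\alpha_v-\alpha_u\beta_v}{u^2-v^2}\Big].$$

The last fraction equals $-\kappa$, and the whole expression reduces to (34). This proves (33), and with it (17).

## Appendix B. The mode sum. Extension to a cone

Put $x=re^{i\varphi}$ and $\bar x=re^{-i\varphi}$, with $r<1$ and $|\varphi|<\pi$. The generalised free correlator is defined in [3], equns. (2.34)–(2.36), by continuing the defect expansion of $\mathcal G_0$ to non-integer transverse spin.

The total contribution of transverse spin $\sigma\ge0$ is $r^{\Delta+\sigma}\,\Gamma(\Delta+\sigma)/[\Gamma(\Delta)\Gamma(\sigma+1)]$ times a power series in $r^2$ whose coefficients are rational in $\sigma$. At integer $\sigma$ this contribution is a Fourier coefficient of $\mathcal G_0$. That determines the rational functions, and the contribution is

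$$H_\sigma=\frac{\Gamma(\Delta+\sigma)}{\Gamma(\Delta)\Gamma(\sigma+1)}\;r^{\Delta+\sigma}\,{}_2F_1(\Delta,\Delta+\sigma;\sigma+1;r^2),$$

independently of $d$. On a cone of angle $2\pi/q$, I take the correlator to be the corresponding sum

$$\mathcal G=q\sum_{j\in\mathbb Z}e^{iq(j+\delta)\varphi}\,H_{q|j+\delta|}.\tag{35}$$

The monodromy defect is the case $q=1$.

The sum is done by the classical Sommerfeld–Carslaw contour method, used for cones in [14]. Write $\mathcal G_0(\alpha)=(r+r^{-1}-2\cos\alpha)^{-\Delta}$. The loop integral for ${}_2F_1$, in the variable $e^{i\alpha}$, gives

$$H_\sigma=\frac1{2\pi}\int d\alpha\;e^{i\sigma\alpha}\,\mathcal G_0(\alpha).$$

The path runs in the upper half plane from $-\pi+i\infty$ to $\pi+i\infty$, passing below the branch point $i\log(1/r)$. For the terms $j<0$, use the complex conjugate representation.

With $\beta=\alpha+\varphi$, the two geometric series in (35) sum to $\pm\Pi(\beta)$, where

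$$\Pi(\beta)=\frac{q\,e^{iq\delta\beta}}{1-e^{iq\beta}} .$$

Suppose that $q$ is not an even integer. The two paths deform into the lines $\operatorname{Re}\beta=\pi$, traversed upwards, and $\operatorname{Re}\beta=-\pi$, traversed downwards, together with clockwise loops round the poles $\beta=2\pi j/q$ between them. The pole at $\beta=0$ gives $\mathcal G_0(\varphi)$.

In the remaining terms set $-e^{i\beta}=y=t/(1-t)$, so that

$$\mathcal G_0(\beta-\varphi)=\mathcal G_0(\varphi)\,[t(1-t)]^\Delta K,\qquad s=-i\cot\tfrac\beta2 .$$

The result is $\mathcal G/\mathcal G_0=1+\mathcal L[K]$, where

$$\begin{aligned}\mathcal L[\psi]={}&-\frac q\pi\int_0^1dt\,[t(1-t)]^{\Delta-1}\,y^{q\delta}\,\frac{\sin\pi q\delta+y^q\sin\pi q(1-\delta)}{1-2y^q\cos\pi q+y^{2q}}\;\psi\\
&+\sum_{0<|j|<q/2}\frac{e^{2\pi ij\delta}}{|2\sin(\pi j/q)|^{2\Delta}}\;\psi\Big|_{s=-i\cot(\pi j/q)} .\end{aligned}\tag{36}$$

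For $q=1$ this is $-C\langle\psi\rangle$, which establishes (4) and (2). For general $q$, (17) gives

$$c_{n,l}=(-1)^nP_{n,l}\sum_{k=0}^nw_k\,\mathcal L[R_{l+2k}],\tag{37}$$

so (23) holds on the cone with the same weights.

When $\Delta$ is an integer the integrand for $\mathcal L[R_L]$ is meromorphic in $\beta$, and the contour shrinks onto the origin,

$$\mathcal L[R_L]=i\operatorname*{Res}_{\beta=0}\;\frac{\Pi(\beta)\,R_L(-i\cot\frac\beta2)}{(2\sin\frac\beta2)^{2\Delta}} .$$

All the $c_{n,l}$ are then polynomials in $q$ and $\delta$. For $\Delta=1$, in terms of Bernoulli polynomials,

$$\mathcal L[R_0]=\tfrac12q^2B_2(\delta)-\tfrac1{12},\qquad\mathcal L[R_1]=\tfrac13q^3B_3(\delta).$$

At $q=1$ these reduce to $-C$ and $-Ch_1$, as they should.
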